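# Repeated Cooperation with Private Signals about a Changing State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic games with observable actions in which a hidden state changes over time and players receive private signals about it. Existing folk theorems for a hidden, changing state require all signals to be public. We assume a common-support condition and that a public signal gives an unbiased, possibly very noisy, estimate of stage payoffs. Patient players can then approximate, in sequential equilibrium, every feasible payoff that dominates an interior, strictly individually rational payoff attainable without private signals. Feasibility allows for every use of private information, and no communication or transfers are needed. For a natural class of games, this determines the limit set of equilibrium payoffs exactly.

## 1 Introduction

We study a stochastic game with observable actions and a hidden state. The state changes over time, possibly in response to play. After each period the players see a noisy public signal, and each also sees a private signal. Competing firms are an example: demand is persistent and never known exactly, and each firm does its own market research.

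Efficient play typically requires each player to act on his private signals, so his action does not reveal whether he has cheated. Can patient players reach efficient payoffs anyway? Folk theorems are known when all signals are public (Yamamoto, 2019) and when the state never changes (Sugaya and Yamamoto, 2020). To our knowledge, the case of private signals about a hidden, changing state has remained open. The players need never learn the state, and no common belief can serve as a state variable. Even the efficient strategies are hard to describe, since actions also act as messages.

We give a positive answer when the support of the signals and of the next state does not depend on the current state, and stage payoffs can be estimated from the public signal. Take any payoff that is strictly individually rational and interior to the set attainable by *ignoring* private signals. Every feasible payoff above it is approximately a sequential equilibrium payoff of patient players (Theorem 1). The equilibria also recover from bad luck: long-run average payoffs are close to the target almost surely (Theorem 2).

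The construction takes its plan from Basu, Chatterjee, Hoshino and Tamuz (2018), henceforth BCHT, who study a coordination game with a fixed state. They split public histories into *investment phases*, in which players act on private beliefs, and *cool-off phases*, in which play is prescribed. They never compute the beliefs. Instead, they obtain an equilibrium of a restricted game nonconstructively and show that the restriction does not bind.

The new ingredient is the rule for switching phases. A public account records what each player is owed, net of estimated payoffs so far. When it strays from the target, a cool-off phase resets it, at a cost shared in fixed proportions. Under *every* restricted strategy profile, the payoff vector then equals

$$v-(v-z)\times(\text{expected discounted time spent in cool-off phases}),$$

where $v$ is the target and $z\le v$. The restricted game is therefore a game of common interest. Where BCHT use a fixed point, we use an optimum, which is automatically both an equilibrium and nearly efficient.

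Section 2 presents the model and Section 3 the results. Section 4 discusses the assumptions and the payoffs that we do not cover, and Section 5 concludes. Proofs not given in the text are in the appendices.

### Related literature

Three lines of work are close to this paper.

The first concerns *stochastic games*. Dutta (1995), Fudenberg and Yamamoto (2011) and Hörner, Sugaya, Takahashi and Vieille (2011) prove folk theorems with an observed state. The closest papers are Yamamoto (2019), who hides the state, and Yamamoto (2017), who also hides the actions and uses ex-post equilibria. Both assume that all signals are public. Yamamoto (2019) needs less ergodicity than we do and does not need estimable payoffs, so our theorem does not contain his. Renault and Ziliotto (2020) show that equilibrium payoffs in hidden stochastic games need not converge in general.

The second concerns *private learning of a fixed state*. It includes BCHT, Wiseman (2012) and Sugaya and Yamamoto (2020). In these papers the players eventually learn the state.

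The third concerns *Markovian private information*. Escobar and Toikka (2013) obtain efficiency with independent private values, also through a nonconstructive auxiliary game. Hörner, Takahashi and Vieille (2015) allow correlated types and interdependent values. In both papers players send messages and jointly know the state. We need neither feature, but we require public information about payoffs.

We also borrow several tools. Aligning incentives through transfers goes back to Groves (1973) and, dynamically, to Athey and Segal (2013). Riordan and Sappington (1988) and Mezzetti (2004) base transfers on ex-post information. Reviewing cumulative performance is due to Radner (1985). Our off-path punishment uses self-generation (Abreu, Pearce and Stacchetti, 1990; Fudenberg, Levine and Maskin, 1994), in an ex-post form like that of Fudenberg and Yamamoto (2010).

## 2 Model

There are $n\ge2$ players and periods $t=1,2,\dots$. The sets of states $\Theta$, actions $A_i$, public signals $Y$ and private signals $X_i$ are finite. The first state is drawn from a common prior.

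In period $t$ the players simultaneously choose actions, and everyone observes the profile $a_t$. Then $(\theta_{t+1},y_t,x_t)$ is drawn from $\pi(\cdot\mid\theta_t,a_t)$. Everyone observes $y_t$, and player $i$ also observes $x_{it}$. The vector of stage payoffs is $g_t=g(\theta_t,a_t)$, normalized so that $\|g\|\le1$ in the Euclidean norm. States and payoffs are observed only through the signals.

**Signals.** We make two assumptions throughout.

**Assumption 1** (Common support). *For each $a$, the support of $\pi(\cdot\mid\theta,a)$ does not depend on $\theta$.*

Thus there is $\gamma>0$ such that $\pi(\cdot\mid\theta,a)\ge\gamma\,\pi(\cdot\mid\theta',a)$ for all $\theta,\theta',a$. The assumption holds under full support, and it also allows some players to observe the new state exactly.

**Assumption 2** (Estimable payoffs). *There is $\hat g:A\times Y\to\mathbb R^n$ such that $\mathbb E[\hat g(a,y)\mid\theta,a]=g(\theta,a)$ for all $\theta$ and $a$.*

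This holds if noisy realized payoffs are public. It also holds if, for each $a$, the distributions of $y$ in the different states are linearly independent, which is generic when $|Y|\ge|\Theta|$. We write $\hat g_t=\hat g(a_t,y_t)$ and $K=\max\|\hat g\|$. Nothing is assumed about the precision or correlation of the private signals.

**Histories and strategies.** A public history lists past actions and public signals. A strategy of player $i$ maps public histories and his own past signals to mixed actions. There is no public randomization.

A *plan* of length $m$ is a strategy profile of the $m$-period game. It is *public* if every action is a deterministic function of earlier public signals. To *repeat* a plan is to restart it, with an empty history, every $m$ periods.

**Payoffs and equilibria.** Payoffs are $\mathbb E[(1-\delta)\sum_t\delta^{t-1}g_t]$. The solution concept is sequential equilibrium, with consistency defined by pointwise convergence.

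**Lemma 1** (Repeated plans). *For every plan $p$ there are $u(p)\in\mathbb R^n$ and constants $C_p,T_p$ such that the following hold when $p$ is repeated, for all $T\ge1$ and $\delta\in(0,1]$.*

*(a) Conditional on $\theta_s$ and on any past before period $s$, including departures from $p$,*
$$\Big\|\mathbb E\sum_{t=s}^{s+T-1}\delta^{t-s}\big(g_t-u(p)\big)\Big\|\le C_p.$$

*(b) From every initial state, the time average of $\hat g_t$ converges almost surely to $u(p)$.*

*(c) There is a function $\hat d$ of the public history of the first $T_p$ periods, with $\|\hat d\|\le C_p$, such that for every initial state $\theta$,*
$$\mathbb E_\theta[\hat d]=\mathbb E_\theta\sum_{t=1}^T\delta^{t-1}\big(g_t-u(p)\big).$$

Let $V$ be the closure of $\{u(p):p\text{ is a plan}\}$. Let $V^{\rm pub}$ be the corresponding set for public plans. The next lemma shows that $V$ is the full feasible set.

**Lemma 2** (Feasible payoffs). *The sets $V$ and $V^{\rm pub}$ are convex. For every prior, the set of payoffs of all strategy profiles converges to $V$ in Hausdorff distance as $\delta\to1$.*

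Player $i$'s *minmax* is the level to which the others can hold him from every state:
$$\underline v_i=\inf_{m,\;q_{-i}}\ \max_{\theta,\;q_i}\ \mathbb E_{\theta,q}\Big[\frac1m\sum_{t=1}^m g_{it}\Big].$$
Here $q$ ranges over plans of length $m$, so the punishers may randomize and use their private signals. Finally, define the open set
$$Z=\{z\in\operatorname{int}V^{\rm pub}:\ z_i>\underline v_i\text{ for all }i\}.$$

## 3 Equilibrium Analysis

Our aim is to approximate any $v\in V$ that satisfies $v\ge z$, coordinatewise, for some $z\in Z$.

### An Example

There are two players, and we ignore the normalization of payoffs. The state $(\theta^1,\theta^2)\in\{0,1\}^2$ is drawn uniformly and afresh each period. From the second period on, player $i$ sees $\theta^i$ before acting.

Each player announces a guess of his own coordinate and decides whether to make a gift. A correct guess costs him 1 and gives the other player 3, and so does a gift. Afterwards, the public signal reports each coordinate correctly with probability $\frac12+\zeta$, where $0<\zeta<\frac12$.

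Assumption 2 holds, since $(\mathbf 1\{\text{guess}=\text{report}\}-\frac12+\zeta)/(2\zeta)$ is an unbiased estimate of a correct guess. The minmax is 0, and $(2,2)\in Z$. Public plans guess correctly half of the time, so they cannot give both players more than 3. Using private signals yields $(4,4)$.

If payments were possible, we could charge each player his estimated payoff and pay a common bonus when the estimates average close to $(4,4)$. Everyone would then care only about the bonus. That conclusion does not depend on what the players know, so it survives when the state is persistent. The construction below reproduces it without payments.

### 3.1 Cool-off Schemes

Fix $v\in V$ and $z\in Z$ with $v\ge z$, and fix $\varepsilon\in(0,1)$. Choose the following objects, none of which depends on $\delta$:

- $r\in(0,\varepsilon/2)$ such that the closed ball of radius $7nr$ around $z$ lies in $Z$;
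- $H=64/\varepsilon$ and $\rho=re^{-H}/5$;
- a plan $p^*$ with $\|u(p^*)-v\|\le\rho$;
- a finite list $\mathcal P$ of public plans such that every point within $4r$ of $z$ is within $\rho$ of $u(p)$ for some $p\in\mathcal P$.

Let $S$ be the least integer with $\delta^S\le\frac12$, and let $\kappa=1-\delta^S$. Then $\kappa\ge\frac12$, and $\kappa\to\frac12$ as $\delta\to1$. From now on $\delta$ is close enough to one, and in particular $S\ge T_p$ for all $p\in\mathcal P$. All thresholds on $\delta$ are uniform over histories and priors.

**Definition 1.** The *account* starts at $w_1=v$, and an investment phase begins in period 1.

1. In an investment period $t$, all actions are allowed, and the account is updated by
$$\delta w_{t+1}=w_t-(1-\delta)\hat g_t.\tag{1}$$
If $\|w_{t+1}-v\|\le r$, the phase continues. Otherwise a cool-off phase begins in period $t+1$.

2. A cool-off phase that begins in period $t$ lasts $S$ periods. The players must repeat the first plan $p\in\mathcal P$ that satisfies
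$$\|u(p)-z-(w_t-v)/\kappa\|\le\rho.$$
With $\hat d$ given by Lemma 1(c) for $T=S$, the account is then updated by
$$\delta^Sw_{t+S}=w_t-\kappa(v-z)-\kappa u(p)-(1-\delta)\hat d.\tag{2}$$
A new investment phase begins in period $t+S$.

The account and the phase depend only on the public history.

**Claim 1.** *The scheme is well defined. Every investment phase begins with $\|w-v\|\le2\rho$, and every cool-off phase begins with $\|w-v\|\le2r$.*

*Proof.* If $\|w_t-v\|\le r$, then (1) gives
$$\|w_{t+1}-v\|\le\big(r+(1-\delta)(K+1)\big)/\delta\le2r.$$
So at the start of a cool-off phase $\|(w_t-v)/\kappa\|\le4r$, and a suitable $p$ exists. By (2),
$$\delta^S(w_{t+S}-v)=(w_t-v)-\kappa\big(u(p)-z\big)-(1-\delta)\hat d.$$
The right side has norm at most $\kappa\rho+(1-\delta)C_p$. Since $\kappa$ and $\delta^S$ both tend to $\frac12$, we get $\|w_{t+S}-v\|\le2\rho<r$. ∎

**Definition 2.** A strategy is *restricted* if it follows the prescribed plan in every cool-off phase. The discounted time in cool-off phases from period $t$ on is
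$$L_t=(1-\delta)\sum_{s\ge t}\delta^{s-t}\,\mathbf 1\{s\text{ is a cool-off period}\}\in[0,1].$$

### 3.2 Cool-off Equilibria as Optima

The first proposition is the central step.

**Proposition 1** (Common interest). *Let $t$ be an investment period or the first period of a cool-off phase. Under any restricted profile, conditional on $\theta_t$ and on the entire past,*
$$\mathbb E\Big[(1-\delta)\sum_{s\ge t}\delta^{s-t}g_s\Big]=w_t-(v-z)\,\mathbb E[L_t].$$

*Proof.* In an investment period, Assumption 2 and (1) give
$$w_t=\mathbb E[(1-\delta)g_t+\delta w_{t+1}],$$
whatever actions are chosen. At the start of a cool-off phase, Lemma 1(c) and (2) give
$$w_t=\mathbb E\Big[(1-\delta)\sum_{s=0}^{S-1}\delta^sg_{t+s}+\delta^Sw_{t+S}\Big]+\kappa(v-z).$$
Iterate these identities. The remainder vanishes because the account is bounded. A cool-off phase that begins in period $s$ contributes $\delta^{s-t}\kappa(v-z)$, and it contributes exactly $\delta^{s-t}\kappa$ to $L_t$. ∎

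Since $v-z\ge0$, a profile that minimizes $\mathbb E[L_1]$ is an equilibrium of the restricted game. To bound the minimum we need only one good profile, which need not be an equilibrium.

**Proposition 2** (Long investment phases). *Suppose an investment phase begins in period $t$, and the players repeat $p^*$ until it ends. Then $\mathbb E[L_t]\le2e^{-H}$, conditional on $\theta_t$ and on any past.*

*Proof.* Relabel periods so that $t=1$, and let $N=\lceil H/(1-\delta)\rceil$. Couple play with an uninterrupted repetition of $p^*$. While the phase lasts, (1) gives
$$\delta^k(w_{k+1}-v)=(w_1-v)-(1-\delta)\sum_{s=1}^k\delta^{s-1}(\hat g_s-v).$$
A discounted sum is a convex combination of undiscounted partial sums. Hence, for $k\le N$,
$$\|w_{k+1}-v\|\le\delta^{-N}\Big(3\rho+(1-\delta)\max_{j\le N}\Big\|\sum_{s=1}^j\big(\hat g_s-u(p^*)\big)\Big\|\Big).$$
By Lemma 1(b), the maximum divided by $N$ tends to zero in probability, from each of the finitely many states. Also $\delta^{-N}\to e^H$ and $3\rho e^H=3r/5$.

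So, with probability tending to one, the phase lasts at least $N$ periods. On that event $L_1\le\delta^N\le e^{-H}$. ∎

Unlike those of BCHT, our cool-off phases are not self-enforcing. Departures from them are observable, however, and we deter them with a punishment whose value does not depend on beliefs.

**Proposition 3** (Punishment). *Let $z'\in Z$. For $\delta$ close to one there is a strategy profile with the following properties.*

*(a) From every initial state it yields exactly $z'$, and no deviation gives player $i$ more than $z'_i$.*

*(b) Play is divided into blocks of bounded length. The prescribed behavior is optimal at every history under every belief, with one exception. In some blocks, a designated player who has already deviated in that block has no prescription for the rest of it. His choices there affect neither his payoff after the block nor the optimality of the others' behavior.*

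We use $z'=z-7r(1,\dots,1)$, which lies in $Z$. This punishment begins after the first departure from a cool-off prescription, whoever makes it.

**Proposition 4** (The restriction does not bind). *The unrestricted game has a sequential equilibrium whose play is that of a restricted profile minimizing $\mathbb E[L_1]$.*

*Proof.* Lemma 3 in Appendix B provides a consistent assessment with such play. It is sequentially rational during the punishment. Before the punishment, each player's strategy is optimal among restricted strategies at each of his information sets. It remains to rule out departures from cool-off prescriptions.

Consider a cool-off phase with $\ell$ periods left. Condition on the state and on all private histories, and suppose player $i$ uses any restricted strategy from now on.

The plan being repeated has $u_i(p)\ge z_i-5r$. By Proposition 1, Claim 1 and $L\le1$, his payoff after the phase is at least $z_i-r$. By Lemma 1(a), his continuation payoff is therefore at least
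$$(1-\delta^\ell)(z_i-5r)-(1-\delta)C_p+\delta^\ell(z_i-r)\ \ge\ z_i-6r.$$
If he departs now, Proposition 3(a) bounds his payoff by
$$(1-\delta)+\delta(z_i-7r)<z_i-6r.$$
Both bounds hold for every state and every profile of private histories, and hence under every belief. Any strategy is thus weakly improved by switching to a restricted one at its first departure. ∎

### 3.3 Efficiency

**Theorem 1** (Folk theorem). *Let $v\in V$ satisfy $v\ge z$ for some $z\in Z$, and let $\varepsilon\in(0,1)$. There is $\bar\delta<1$ such that, for every $\delta>\bar\delta$ and every prior, some sequential equilibrium has payoff within $\varepsilon$ of $v$.*

*Proof.* Take the equilibrium of Proposition 4. By Proposition 1 its payoff is $v-(v-z)\mathbb E[L_1]$. By minimality and Proposition 2, $\mathbb E[L_1]\le2e^{-H}$. Since $\|v-z\|\le2$, the distance from $v$ is at most $4e^{-H}<\varepsilon$. ∎

Discounted payoffs say little about the distant future, when the account may have strayed many times. The next result shows that cooperation persists.

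**Theorem 2** (Recovery). *In the equilibrium of Theorem 1, almost surely*
$$\limsup_{T\to\infty}\Big\|\frac1T\sum_{t=1}^Tg_t-v\Big\|\le\varepsilon.$$

*Proof.* Consider a public history of positive probability at which an investment phase begins, in period $t$. Conditional on it, $\mathbb E[L_t]\le2e^{-H}$. Otherwise the players could lower $\mathbb E[L_1]$ by switching to $p^*$ at that history.

Let $\ell\le\infty$ be the length of the phase. Since $L_t\ge\kappa\delta^\ell$, we have $\mathbb E[\delta^\ell]\le4e^{-H}$. By Markov's inequality, $\delta^\ell<e^{-H/2}$ with conditional probability at least $\frac12$. Because $S\log(1/\delta)\le1$, this event implies $\ell\ge HS/2$.

Let $N_T$ count the investment phases begun by period $T$. The strong law for bounded martingale differences gives, almost surely,
$$\limsup_T N_T/T\le4/(HS).$$
Cool-off periods thus have upper frequency at most $4/H$. They contribute at most $8/H$ to the distance in the statement.

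In investment periods we may replace $g_t$ by $\hat g_t$, by the same strong law. There $\|w_t-v\|\le r$, and (1) gives
$$\hat g_t-w_t=\frac{\delta}{1-\delta}(w_t-w_{t+1}).$$
Within one phase these terms telescope, to a vector of norm at most $3r/(1-\delta)$. This is at most $6rS$, since $S(1-\delta)\ge\kappa\ge\frac12$. Investment periods therefore contribute at most $r+24r/H$. The total is at most $r+32/H\le\varepsilon$. ∎

The next corollary applies to games in which players can opt out and can be held to their outside option, as in many models of price competition and partnership.

**Corollary 1** (Exact limit). *Suppose that each player has an action guaranteeing him a nonnegative stage payoff, and that $\underline v_i=0$ for all $i$. Suppose also that $V^{\rm pub}$ contains the origin and has an interior point with positive coordinates. Then, for every prior, the sets of Nash and of sequential equilibrium payoffs both converge to $V\cap\mathbb R^n_+$ as $\delta\to1$.*

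*Proof.* Equilibrium payoffs are nonnegative. By Lemma 2, their limit points lie in $V\cap\mathbb R^n_+$.

Conversely, let $z^0$ be the interior point. By convexity, $\alpha z^0\in Z$ for all $\alpha\in(0,1]$. So Theorem 1 applies to every $v\in V$ with positive coordinates. Such points are dense in the compact set $V\cap\mathbb R^n_+$, and applying the theorem to a finite net of them completes the proof. ∎

## 4 Discussion

### 4.1 Estimable Payoffs

Assumption 2 cannot simply be dropped. Set $\zeta=0$ in the example, and take a uniform prior. Assumption 1 still holds, and $V$ and $Z$ are unchanged.

Fix a Nash equilibrium, and let $m_i$ be the expected discounted frequency of player $i$'s correct guesses. Suppose he follows his strategy as if every private signal were reversed. The joint distribution of actions and of the other player's coordinate is unchanged, while $m_i$ becomes $1-m_i$. As this deviation is not profitable, $m_i\le\frac12$.

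Equilibrium payoffs therefore sum to at most 6, for every $\delta$. For any $\zeta>0$, by contrast, Theorem 1 approximates $(4,4)$. Renault, Solan and Vieille (2013) study undetectable manipulations of this kind in sender–receiver games.

### 4.2 The Threat Point

Theorem 1 does not cover feasible payoffs that dominate no point of $Z$. In particular, it says nothing if every strictly individually rational payoff requires the use of private signals.

The restriction enters through Proposition 4. Optimality controls the time spent in cool-off phases conditional on public histories. After a very unlikely private history, a player might expect such phases to recur constantly, and he must still be willing to obey. This is why we need $z$ to be individually rational.

Outside the setting of Corollary 1, we also make no claim that discounted equilibrium payoffs are asymptotically bounded below by $\underline v$.

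## 5 Conclusion

Private information about a hidden, changing state is compatible with efficient cooperation when payoffs can be estimated publicly and some cooperation is possible without that information. Investment and cool-off phases, switched by a public account, give the players a common objective, so their beliefs never have to be computed. Two questions remain: whether the threat point can itself rely on private signals, and whether the result extends to hidden actions.

## Appendix A. Omitted Proofs

### A.1 Plans

**Proof of Lemma 1.** Let $p$ have length $m$. The states at the start of successive repetitions form a Markov chain, with transition matrix $P$.

The first action of a repetition does not depend on the state. Given that action and the first draw from $\pi$, nothing later depends on the starting state. Hence $P(\theta,\cdot)\ge\gamma P(\theta',\cdot)$ for all $\theta,\theta'$. So $P$ has a unique invariant distribution $\nu$, and $P^k(\theta,\cdot)$ is within $(1-\gamma)^k$ of $\nu$ in total variation.

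Let $f(\theta)$ be the expected total payoff of one repetition started at $\theta$, and set $u(p)=\frac1m\sum_\theta\nu(\theta)f(\theta)$.

(a) The $k$-th complete repetition has expected total within $2m(1-\gamma)^{k-1}$ of $m\,u(p)$. The incomplete repetitions at the two ends contribute at most $2m$ each. For $\delta=1$ this gives the bound $4m+2m/\gamma$. For $\delta<1$, the discounted sum is a convex combination of undiscounted partial sums.

(b) Apply the ergodic theorem to $f$ along the chain. By Assumption 2, the totals of $\hat g$ over successive repetitions differ from the corresponding values of $f$ by bounded martingale differences.

(c) The functions $\theta\mapsto\mathbb E_\theta[g_{jt}]-u_j(p)$, over all players $j$ and periods $t$, span a subspace of $\mathbb R^\Theta$. Choose a basis among them, and let $T_p$ be the largest period that appears in it.

Each coordinate of the right side of (c) lies in this subspace and is bounded by (a). Its coefficients in the basis are therefore bounded uniformly in $T$ and $\delta$. Define the corresponding coordinate of $\hat d$ as the same linear combination of the variables $\hat g_{jt}-u_j(p)$. Enlarge $C_p$ if necessary. ∎

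**Proof of Lemma 2.** Form a plan from many repetitions of $p$ followed by many repetitions of $p'$. By Lemma 1(a), its expected total from any state is within $C_p+C_{p'}$ of the corresponding combination of $u(p)$ and $u(p')$. The new plan is public if $p$ and $p'$ are. This proves convexity.

Lemma 1(a) also shows that repeating $p$ yields a discounted payoff tending to $u(p)$. By compactness, $V$ is uniformly approximated by feasible payoffs.

For the converse, fix a unit vector $\lambda$. Let $G_m$ be the largest expected total of $\lambda\cdot g$ over $m$ periods, maximizing over initial states and pure plans. Note that $|G_m-G_{m-1}|\le1$. Conditional on the past and the current state, any profile continues for $m$ periods as a plan. So every discounted payoff $x$ satisfies
$$\lambda\cdot x\le G_m/m+O\big(m(1-\delta)\big).$$

Let $(\theta^*,p)$ attain $G_m$. Let $\Delta$ be $G_{m-1}$ minus the expected total of $\lambda\cdot g$ in periods $2,\dots,m$ under $p$, given $(\theta_2,y_1,x_1)$. Then $\Delta\ge0$ and $\mathbb E_{\theta^*}[\Delta]\le2$.

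By Assumption 1, $\mathbb E_\theta[\Delta]\le2/\gamma$ for every $\theta$. Thus $p$ yields at least $G_m-2-2/\gamma$ from every state, and
$$\max_{x'\in V}\lambda\cdot x'\ \ge\ \lambda\cdot u(p)\ \ge\ (G_m-2-2/\gamma)/m.$$
These bounds are uniform in $\lambda$. Let $\delta\to1$ and then $m\to\infty$, and use the convexity of $V$. ∎

### A.2 The Punishment

**Proof of Proposition 3.** Let $B\subset Z$ be a closed ball of radius $b>0$ centered at $z'$.

A *block* consists of a length $T$, prescribed behavior, and a vector $\tau\in\mathbb R^n$ that depends on the public history within the block. Write $D=\sum_{t\le T}\delta^{t-1}$. Call the block *valid with value* $u$ if the $T$-period game with payoffs $\sum_t\delta^{t-1}g_t+\tau$ has two properties:

- prescribed play yields $Du$ from every initial state;
- wherever behavior is prescribed, it is optimal under every belief.

Fix a boundary point $w$ of $B$, with outward unit normal $\lambda$. For all $\delta$ close to one, we construct a valid block satisfying
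$$\lambda\cdot\tau\le0\ \text{ always},\qquad\lambda\cdot u\ge\lambda\cdot w+\alpha.\tag{3}$$
The length $T$, the constant $\alpha>0$, and the bounds on $\tau$ and $u$ will not depend on $\delta$.

**Step 1: $\lambda$ is not the negative of a unit coordinate vector.** Since $w\in\operatorname{int}V^{\rm pub}$, some public plan $p$ has $\lambda\cdot u(p)>\lambda\cdot w$. Prescribe repeating $p$ for $T\ge T_p$ periods, including after deviations.

Let $F=2T+2C_p+1$. For each player $i$, choose a vector $f^i$ with $f^i_i=-F$ and $\lambda\cdot f^i\le0$. If $\lambda_i\ge0$, set its other coordinates to zero. Otherwise pick $j\ne i$ with $\lambda_j\ne0$, set $f^i_j=F\lambda_i/\lambda_j$, and set the rest to zero.

Let $k_i$ count player $i$'s deviations in the block. With $\hat d$ from Lemma 1(c), define
$$\tau=-\hat d-C_p\lambda+\sum_ik_if^i.$$
Then $\lambda\cdot\tau\le0$. At any history, deviating gains at most $2T+2C_p$ and costs at least $F$, so obedience is optimal. The value is $u=u(p)-C_p\lambda/D$ from every state. This gives (3) for large $T$ and $\delta$ close to one.

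**Step 2: $\lambda$ is the negative of the $i$-th unit vector.** Choose $\bar v\in(\underline v_i,w_i)$. Choose $q_{-i}$, of length $m$, that holds player $i$'s average payoff to at most $\bar v$ from every state. Let $p$ be the plan in which the others use $q_{-i}$ and player $i$ plays one fixed action. Then $u_i(p)\le\bar v$.

Prescribe repeating $p$ for $T\ge T_p$ periods, where $T$ is a multiple of $m$. The others continue to do so after any deviation. Player $i$ has no further prescription in the block once he has deviated. Set
$$R=T\big(\bar v-u_i(p)\big)+2m+C_p+1,$$
$$\tau_i=(R+C_p-\hat d_i)\,\mathbf 1\{i\text{ obeys throughout}\},\qquad\tau_j=-\sum_{t\le T}\delta^{t-1}\hat g_{jt}\quad(j\ne i).$$
Then $\tau_i\ge0$, so $\lambda\cdot\tau\le0$. By Assumption 2, each $j\ne i$ is indifferent at every history, whatever player $i$ does, and has value zero.

Suppose player $i$ has obeyed so far and $\ell$ periods remain. Any continuation gives him an expected undiscounted total of at most $2m+\ell\bar v$. Obedience gives at least $\ell u_i(p)-C_p$. Discounting changes the comparison by at most $2T^2(1-\delta)\le1$. So deviating gains at most $R$ and forfeits at least $R$, and obedience is optimal.

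His value from every state is $u_i(p)+(R+C_p)/D$. As $\delta\to1$, this tends to $\bar v+(2m+2C_p+1)/T$, which is below $w_i$ for large $T$. This gives (3).

**Step 3: Self-generation.** Given a promise $w\in B$ and a valid block, define the next promise by
$$w'=w+\beta h,\qquad h=w-u+\tau/D,\qquad\beta=(1-\delta^T)/\delta^T.$$
Then
$$(1-\delta)\sum_{t\le T}\delta^{t-1}g_t+\delta^Tw'=w+(1-\delta)\Big(\sum_{t\le T}\delta^{t-1}g_t+\tau-Du\Big).\tag{4}$$
The vector $h$ is bounded, $\beta\to0$ as $\delta\to1$, and
$$\|w'-z'\|^2=\|w-z'\|^2+2\beta\,(w-z')\cdot h+\beta^2\|h\|^2.$$

At a boundary point, use the block constructed for it. By (3), $(w-z')\cdot h\le-b\alpha$. With the same block, the inner product is at most $-b\alpha/2$ throughout a neighborhood that does not depend on $\delta$. Hence $w'\in B$ for all promises in $B$ near that point, once $\delta$ is close to one.

Near an interior point, any one of these blocks keeps $w'$ in $B$ for $\delta$ close to one. By compactness, finitely many blocks and one threshold on $\delta$ serve all of $B$.

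Start with the promise $z'$ and play successive blocks, updating the promise after each. Iterate (4), conditioning on the state and the whole past at the start of each block. Prescribed play delivers the promise exactly, and no deviation delivers more. This proves (a).

By (4), incentives within a block are those of the corresponding block game. In a Step 2 block, once player $i$ has deviated, his next promise no longer depends on his actions. This proves (b). ∎

## Appendix B. Sequential Equilibrium

Call a history *main* if nobody has yet departed from a cool-off prescription. We consider only histories whose signals are possible given the actions. There are countably many information sets, each of them finite. The following limit argument is standard (see Fudenberg and Levine, 1983).

**Lemma 3.** *There is a consistent assessment with the following properties.*

*(a) On main histories it follows a restricted profile that minimizes $\mathbb E[L_1]$. At each main information set, the player's strategy is optimal among restricted strategies.*

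*(b) After the first departure it follows the punishment and is sequentially rational.*

*Proof.* For small $\eta>0$, consider the restricted behavioral profiles that give every action probability at least $\eta$ in every investment period. They form a compact set in the product topology, and $\mathbb E[L_1]$ is continuous on it. Let $\sigma^\eta$ be a minimizer.

Every main information set has positive probability under $\sigma^\eta$. By Proposition 1 and $v\ge z$, each $\sigma_i^\eta$ is optimal at each such set, among restricted strategies that satisfy the lower bound $\eta$.

Extend $\sigma^\eta$ to a completely mixed profile of the full game. In cool-off periods and during the punishment, each player follows his prescription with probability $1-\eta$ and otherwise randomizes uniformly. Cool-off trembles do not depend on private signals, so beliefs at main information sets are unchanged.

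Where Proposition 3 gives a player no prescription, we supply one by induction on time. It is the first action of a continuation that maximizes his discounted stage payoffs for the rest of the block, given his current belief and the others' untrembled behavior. The induction is valid because beliefs in period $t$ depend only on earlier behavior.

Pass to a sequence $\eta\to0$ along which all strategies and beliefs converge. The limit assessment is consistent. Continuation payoffs are continuous in strategies and beliefs, and every restricted strategy is a limit of strategies that satisfy the lower bounds. This proves (a).

At the information sets that had no prescription, the limit actions satisfy the optimality equations of the finite-horizon problem under the limit beliefs. Together with Proposition 3(b), this proves (b). ∎

## References

Abreu, D., D. Pearce and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58, 1041–1063.

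Athey, S. and I. Segal (2013). An efficient dynamic mechanism. *Econometrica* 81, 2463–2485.

Basu, P., K. Chatterjee, T. Hoshino and O. Tamuz (2018). Repeated coordination with private learning. arXiv:1809.00051.

Dutta, P. (1995). A folk theorem for stochastic games. *Journal of Economic Theory* 66, 1–32.

Escobar, J. and J. Toikka (2013). Efficiency in games with Markovian private information. *Econometrica* 81, 1887–1934.

Fudenberg, D. and D. Levine (1983). Subgame-perfect equilibria of finite- and infinite-horizon games. *Journal of Economic Theory* 31, 251–268.

Fudenberg, D., D. Levine and E. Maskin (1994). The folk theorem with imperfect public information. *Econometrica* 62, 997–1039.

Fudenberg, D. and Y. Yamamoto (2010). Repeated games where the payoffs and monitoring structure are unknown. *Econometrica* 78, 1673–1710.

Fudenberg, D. and Y. Yamamoto (2011). The folk theorem for irreducible stochastic games with imperfect public monitoring. *Journal of Economic Theory* 146, 1664–1683.

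Groves, T. (1973). Incentives in teams. *Econometrica* 41, 617–631.

Hörner, J., T. Sugaya, S. Takahashi and N. Vieille (2011). Recursive methods in discounted stochastic games: an algorithm for δ→1 and a folk theorem. *Econometrica* 79, 1277–1318.

Hörner, J., S. Takahashi and N. Vieille (2015). Truthful equilibria in dynamic Bayesian games. *Econometrica* 83, 1795–1848.

Mezzetti, C. (2004). Mechanism design with interdependent valuations: efficiency. *Econometrica* 72, 1617–1626.

Radner, R. (1985). Repeated principal-agent games with discounting. *Econometrica* 53, 1173–1198.

Renault, J., E. Solan and N. Vieille (2013). Dynamic sender–receiver games. *Journal of Economic Theory* 148, 502–534.

Renault, J. and B. Ziliotto (2020). Hidden stochastic games and limit equilibrium payoffs. *Games and Economic Behavior* 124, 122–139.

Riordan, M. and D. Sappington (1988). Optimal contracts with public ex post information. *Journal of Economic Theory* 45, 189–199.

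Sugaya, T. and Y. Yamamoto (2020). Common learning and cooperation in repeated games. *Theoretical Economics* 15, 1175–1219.

Wiseman, T. (2012). A partial folk theorem for games with private learning. *Theoretical Economics* 7, 217–239.

Yamamoto, Y. (2017). We can cooperate even when the monitoring structure will never be known. PIER Working Paper 17-011.

Yamamoto, Y. (2019). Stochastic games with hidden states. *Theoretical Economics* 14, 1115–1167.
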